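# Finite sums of projections: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the positive operators on a separable Hilbert space that are finite sums of orthogonal projections. The criterion is a pair of inequalities between partial sums of eigenvalues. We also solve the problem in every von Neumann algebra. For algebras with separable predual, we determine the least number of projections up to a universal constant factor. As a consequence, we characterize the positive linear combinations of projections in finite von Neumann algebras with separable predual.

## 1. Introduction

For a self-adjoint operator $x$, let $s(x)$ be its support projection and $x^\pm$ its positive and negative parts. For $a\ge0$, the *excess* and *defect* of $a$ are
$$a_+=(a-s(a))^+,\qquad a_-=(a-s(a))^-.$$

### Previous results

Which positive elements of a von Neumann algebra are finite sums of projections? The following is known.

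* Fillmore [F] proved in 1969 that a finite rank operator $a\geq 0$ is such a sum if and only if $\operatorname{Tr}a$ is an integer and $\operatorname{Tr}a\ge\operatorname{rank}a$. He also characterized sums of two projections. Kruglyak, Rabanovich and Samoilenko [KRS] determined the scalars that are sums of $n$ projections.
* Choi and Wu [CW] proved that essential norm $\|a\|_e>1$ is sufficient in $B(H)$.
* Halpern, Kaftal, Ng and Zhang [HKNZ] extended this to properly infinite algebras, which settles $\sigma$-finite type III factors. They also found a necessary condition in $B(H)$ and in II$_\infty$ factors: if $a_+$ is compact and $a_-\neq0$, then $a_+$ and $a_-$ must generate the same ideal.
* Cao, Fang and Yao [CFY] proved that in a II$_1$ factor the condition $\tau(a)\ge\tau(s(a))$ is necessary and sufficient.

The problem for $B(H)$ is recorded as open in [HKNZ], [KNZ2] and [CFY]. I know of no later solution for $B(H)$, for II$_\infty$ factors, or for general algebras with center.

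### New results

**Theorem A.** *Let $H$ be separable and $a\in B(H)$ positive. Then $a$ is a finite sum of projections if and only if one of the following holds.*

1. $\|a\|_e>1$.
2. *The operators $a_+$ and $a_-$ are compact, and there are integers $m\ge0$ and $C\ge1$ such that, for every $k\ge1$,*
$$\sum_{i\le k}\alpha_i\le m+\sum_{i\le Ck}\beta_i,\qquad m+\sum_{i\le k}\beta_i\le\sum_{i\le Ck}\alpha_i .\tag{1}$$

*Here $(\alpha_i)$ and $(\beta_i)$ are the decreasing singular value sequences of $a_+$ and $a_-$.*

This answers the question that closes §5 of [HKNZ]. For example, let $a$ be diagonal with entries $1+\lambda n^{-p}$ and $1-\nu n^{-p}$ for $n\ge1$, where $\lambda,p>0$ and $0<\nu<1$.

* If $p<1$, then $a$ is always a finite sum of projections.
* If $p=1$, it is one exactly when $\lambda=\nu$.
* If $p>1$, it is one exactly when $(\lambda-\nu)\zeta(p)$ is a nonnegative integer.

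The case $p=1$ shows that the necessary conditions of [HKNZ] are not sufficient. Section 7 shows that the missing obstruction consists precisely of singular traces.

For the general result, let $M$ be a $\sigma$-finite factor with trace $\tau$. In type I we use the usual trace, and in type III we let $\tau$ be infinite on nonzero positive elements. For $b\ge0$ put
$$\mu_t(b)=\inf\{\lambda\ge0:\tau(1_{(\lambda,\infty)}(b))\le t\},\qquad S_b(t)=\int_0^t\mu_r(b)\,dr,\qquad \|b\|_e=\lim_{t\to\infty}\mu_t(b).$$
In type III this gives $S_b(t)=t\|b\|$. For two such functions $A,B$ define
$$\Delta(A,B)=\inf\{c\ge0:\ A(t)\le B(ct)\text{ and }B(t)\le A(ct)\text{ for all }t\ge0\}.$$

Let $\Gamma$ be $\{0,1,2,\dots,\infty\}$, $[0,\infty]$ or $\{0,\infty\}$ in types I, II and III respectively. For $a\ge0$ set
$$\kappa(a)=\inf_{m\in\Gamma}\Delta(S_{a_+},B_m),\qquad B_m(t)=\begin{cases}t,&t\le m,\\ m+S_{a_-}(t-m),&t>m.\end{cases}$$
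In type II this does not depend on the normalization of $\tau$.

If $M$ has separable predual and central decomposition $\int^\oplus M_\omega$, let $\kappa(a)$ be the least $C\in[0,\infty]$ such that $\kappa(a_\omega)\le C$ almost everywhere.

Let $N(a)$ be the least $n\ge1$ such that $a$ is a sum of $n$ projections in $M$, or $\infty$ if there is none. Identify $M$ with the corner $M\otimes e_{00}$ of $\widetilde M=M\bar\otimes B(\ell^2)$. Throughout, $K=2\cdot10^6$; this constant has not been optimized.

**Theorem B.** *Let $a$ be a positive element of a von Neumann algebra $M$.*

*(a) If $M$ is a $\sigma$-finite factor or has separable predual, then*
$$1+\kappa(a)\le N(a)\le K(1+\kappa(a)).$$
*In particular, $a$ is a finite sum of projections if and only if $\kappa(a)<\infty$.*

*(b) For arbitrary $M$, the element $a$ is a finite sum of projections if and only if there are a projection $e\in\widetilde M$ orthogonal to $1_M$ and finitely many $y_i\in\widetilde M$ with*
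$$a_+=\sum y_i^*y_i,\qquad a_-+e=\sum y_iy_i^*.$$

Both theorems come from a result on zero block diagonals. For $x=x^*\in M$ define three quantities, each possibly infinite.

* $h(x)$ is the least $n\geq 1$ for which there are projections $q_1,\dots,q_n\in M$ with $\sum q_j=1$ and $q_jxq_j=0$ for all $j$.
* $d(x)$ is the least $d$ for which $x^+=\sum_{i=1}^d y_i^*y_i$ and $x^-=\sum_{i=1}^d y_iy_i^*$ with $y_i\in M$.
* In a $\sigma$-finite factor, $c(x)=\Delta(S_{x^+},S_{x^-})$.

**Theorem C.** *(a) In every $\sigma$-finite factor, $1+c(x)\le h(x)\le K(1+c(x))$.*

*(b) In every von Neumann algebra, $d(x)\le h(x)\le K(1+d(x))$.*

The lower bound in (a) is elementary and extends Hoffman's eigenvalue bound [Ho]. The main work is the upper bound.

Theorem C also characterizes the real parts of nilpotent operators, because $h(x)\le n$ exactly when $x=\operatorname{Re}z$ for some $z\in M$ with $z^n=0$. In one direction take $z=2\sum_{i<j}q_ixq_j$. In the other, let $q_j$ project onto $\ker z^j\ominus\ker z^{j-1}$.

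The other problem studied in [HKNZ] is to describe the *positive combinations* of projections, that is, finite linear combinations with positive coefficients. It is solved there when $s(a)$ is properly infinite. The remaining case, of finite algebras with infinite-dimensional center, is posed in [KNZ2, §4]. Every projection in such a combination lies under $s(a)$, so one may assume $s(a)=1$.

**Theorem D.** *Let $M$ be finite with separable predual and center-valued trace $T$. Let $a\ge0$ with $s(a)=1$. Then $a$ is a positive combination of projections if and only if both of the following hold.*

1. *$T(a)$ is invertible.*
2. *There are $\lambda_1,\dots,\lambda_J>0$ such that, for almost every $\omega$ with $M_\omega$ a matrix algebra, $\operatorname{Tr}(a_\omega)$ is a nonnegative integer combination of the $\lambda_j$.*

## 2. Preliminaries

For a projection $p$ write $x_p=pxp$, regarded as an element of $pMp$. In particular, $h(x_p)$ is computed in $pMp$. We write $x_p\cong y_q$ if there is a partial isometry $v$ with $vv^*=p$, $v^*v=q$ and $v^*xv=y_q$.

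We use three standard facts about $\sigma$-finite factors. For the first two, see [FK].

**(F1)** In the semifinite case, for $b\ge0$ and finite $t\in\Gamma$,
$$S_b(t)=\sup\{\tau(be): e\text{ a projection},\ \tau(e)\le t\}.$$
One may restrict to $e\le s(b)$. In all types $S_{y^*y}=S_{yy^*}$, and $S_b$ is concave. In type I, $S_b$ is affine between consecutive integers. Hence, in type I, an inequality $S_b(t)\le S_{b'}(ct)$ need only be checked at integers.

**(F2)** Suppose $M$ is semifinite and $\|x^+\|_e=0$. Refining the spectral resolution gives increasing projections $e_t\uparrow s(x^+)$, indexed by finite $t\in\Gamma$ and commuting with $x$, such that
$$\tau(e_t)=\min\{t,\tau(s(x^+))\},\qquad \tau(xe_t)=S_{x^+}(t),$$
$$xe_t\ge\mu_t(x^+)e_t,\qquad \|x^+(1-e_t)\|\le\mu_t(x^+).$$

**(F3)** An infinite projection commuting with a self-adjoint $x$ is the sum of two infinite projections commuting with $x$. This is due to Halpern and to Kadison; see [Kad] and [HKNZ, §2]. By iteration, "two" may be replaced by any larger finite number, or by countably many.

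Part (b) of the next lemma is the odd–even regrouping of [HKNZ, §4].

**Lemma 1.** *Let $x$ be self-adjoint.*

*(a) If $p_1+\dots+p_n=1$, then $h(x)\le\sum h(x_{p_i})$. Also $h(x)\le h(x_{s(x)})$.*

*(b) If $(p_i)$ is a finite or infinite sequence of projections with sum $1$, and $p_ixp_j=0$ for $|i-j|\ge2$, then $h(x)\le2\sup h(x_{p_i})$.*

*(c) If $x=\operatorname{diag}(x_1,\dots,x_n)\in M_n(R)$ for a von Neumann algebra $R$, then $h(x)\le n\,h(x_1+\dots+x_n)$. In particular, a traceless Hermitian $n\times n$ matrix has $h\le n$.*

*Proof.* For (a), combine the partitions of the $p_i$. For the second assertion, add $1-s(x)$ to one member of a partition of $s(x)$.

For (b), note that $h$ of a direct sum is at most the supremum of $h$ over the summands. The compressions of $x$ to $\sum p_{2i}$ and to $\sum p_{2i+1}$ are direct sums, so (a) applies.

For (c), conjugation by the $n\times n$ Fourier matrix makes every diagonal entry equal to $\frac1n\sum x_i$. Apply (a). ∎

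**Lemma 2.** *(a) Let $e\sim f$ be orthogonal projections with $exf=0$. Suppose $x_e\ge\lambda e$ and $x_f\le\lambda'f$, where $\lambda'<\lambda$. For every $\gamma\in[\lambda',\lambda]$ there is a projection $z\le e+f$ with $z\sim e$ and $x_z=\gamma z$.*

*(b) Let $e_1,e_2,f_1,f_2$ be orthogonal projections commuting with $x$, all equivalent to a projection $g$. Suppose $x\ge\lambda$ on the $e_i$ and $x\le-\lambda$ on the $f_i$, where $\lambda>0$. For every self-adjoint $y\in gMg$ with $\|y\|\le\lambda$, there is a projection $z\le e_1+e_2+f_1+f_2$ with $x_z\cong y$.*

*Proof.* (a) By the symmetry $x\mapsto-x$ we may assume $\gamma>\lambda'$. Choose $v$ with $v^*v=e$ and $vv^*=f$, and put
$$w=e+(\gamma f-x_f)^{-1/2}\,v\,(x_e-\gamma e)^{1/2}.$$
Then $w^*(x-\gamma)w=0$ and $w^*w\ge e$. Let $z$ be the range projection of $w$.

(b) Apply (a) to $(e_1,f_1)$ and to $(e_2,f_2)$. This gives partial isometries $v_\pm$ with initial projection $g$ and orthogonal ranges, such that $v_\pm^*xv_\pm=\pm\lambda g$ and $v_+^*xv_-=0$. Then
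$$v=v_+\Big(\frac{g+y/\lambda}2\Big)^{1/2}+v_-\Big(\frac{g-y/\lambda}2\Big)^{1/2}$$
satisfies $v^*v=g$ and $v^*xv=y$. Take $z=vv^*$. ∎

## 3. Operators with a single scale

For a nonzero traceless self-adjoint $x$ in a finite factor, put
$$\phi(x)=\frac{\|x\|\,\tau(1)}{\tau(x^+)}\ \ge2.$$

**Lemma 3.** *For such $x$, we have $h(x)\le500\,\phi(x)$.*

*Proof.* Normalize $\|x\|=1$ and write $\phi=\phi(x)$.

**Matrices.** Let $x$ be $n\times n$ and $w=\operatorname{Tr}x^+$, so that $\phi=n/w$. If $w<3$, then $h(x)\le n\le3\phi$.

Otherwise put $k=\lfloor w/3\rfloor\ge w/6$. List an orthonormal eigenbasis in decreasing order of eigenvalue, and deal it cyclically into $k$ piles. Let $p_1,\dots,p_k$ be the corresponding projections. Each has rank at most $6\phi+1$.

When a monotone list in $[0,1]$ is dealt cyclically, the totals of any two piles differ by at most $1$. So $\operatorname{Tr}(x^\pm p_i)$ is within $1$ of $w/k\geq 3$. Therefore $\operatorname{Tr}(x^\pm p_i)\ge2$, and $\theta_i=\operatorname{Tr}(xp_i)$ lies in $[-2,2]$. Since $\sum\theta_i=0$, we can reorder the piles so that all partial sums of the $\theta_i$ lie in $[-2,2]$.

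Every $\theta\in[-2,2]$ equals $\operatorname{Tr}(xz)$ for some projection $z\le p_i$. Indeed, for $\theta\ge0$, collect positive eigenvectors as long as the sum of their eigenvalues is at most $\theta$. Obtain any remainder by applying Lemma 2(a) to the next positive eigenvector and a negative one. The case $\theta<0$ is symmetric.

Choose $z_i\le p_i$ with $\operatorname{Tr}(xz_i)=-(\theta_1+\dots+\theta_{i-1})$, taking $z_1=z_{k+1}=0$. The projections
$$D_i=p_i-z_i+z_{i+1}\le p_i+p_{i+1}\qquad(p_{k+1}=0)$$
have sum $1$ and satisfy $\operatorname{Tr}(xD_i)=0$. Lemma 1(b) and (c) give $h(x)\le4(6\phi+1)$.

**Type II$_1$.** Normalize $\tau(1)=1$. We use the following slicing procedure. Given a self-adjoint $y$ and an integer $L$, refine the spectral resolution of $y$ into $L$ consecutive projections of equal trace. Then
$$y=\operatorname{diag}(y_1,\dots,y_L)\in M_L(R),\qquad \lambda_j\le y_j\le\lambda_{j-1},$$
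for a II$_1$ factor $R$ and numbers $\|y\|\ge\lambda_0\ge\dots\ge\lambda_L\ge-\|y\|$. By telescoping, any sum of consecutive $y_j$ has spectrum in an interval of length at most $2\|y\|$. This interval contains the normalized trace of that sum.

Slice $x$ into $2n$ pieces $x_j$, where $n=\lceil6\phi\rceil$. Let $F(t)$ be the integral over $[0,t]$ of the decreasing rearrangement of $x$. The function $F$ is concave, vanishes at $0$ and $1$, and has maximum $1/\phi$. So $F(1/2)\ge1/(2\phi)$, and $x_1+\dots+x_n$ has normalized trace
$$\theta=2nF(1/2)\ge6.$$
Put
$$y=\frac1{\theta-2}\operatorname{diag}(x_1+\dots+x_n,\ x_{n+1}+\dots+x_{2n})\in M_2(R).$$
Lemma 1(c) gives $h(x)\le n\,h(y)$. We show that $h(y)\le72$, which suffices because $72\lceil6\phi\rceil\le500\phi$.

Use the normalized trace on $M_2(R)$. The operator $y$ is traceless. Since $(\theta+2)/(\theta-2)\le2$, we have $1\le y\le2$ on a spectral projection $e$ of trace $\frac12$, and $-2\le y\le-1$ on $f=1-e$.

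Apply Lyapunov's convexity theorem in a maximal abelian subalgebra containing $y$. It gives $e=\sum_{k\ge1}e_k$ with $\tau(e_k)=2^{-k-1}$ and $\tau(ye_k)=2^{-k}\tau(ye)$, and likewise $f=\sum f_k$. Thus $p_k=e_k+f_k$ commutes with $y$, and $\tau(yp_k)=0$.

We now pass an error term along these shrinking projections, in the spirit of [FH]. Starting from $z_1=0$, we construct projections $z_k\le p_k$ with $\tau(yz_k)=0$. Given $z_k$, slice the traceless operator $y_{p_k-z_k}$ as $\operatorname{diag}(b_1,\dots,b_{32})$. The sum $b=\sum b_j$ is traceless, so $\|b\|\le4$.

The direct sum of four copies of $-b/4$ has norm at most $1$. It acts on a projection of trace at most $2^{-k-3}=\tau(e_{k+1})/2$. By Lemma 2(b), it is equivalent to $y_{z_{k+1}}$ for some $z_{k+1}\le p_{k+1}$. This continues the induction.

The projections $D_k=p_k-z_k+z_{k+1}\le p_k+p_{k+1}$ have sum $1$, and
$$y_{D_k}\cong\operatorname{diag}(b_1,\dots,b_{32},-b/4,-b/4,-b/4,-b/4).$$
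Lemma 1(c) gives $h(y_{D_k})\le36$, and Lemma 1(b) gives $h(y)\le72$. ∎

**Lemma 4.** *Let $M$ be a $\sigma$-finite factor and $\lambda>0$. If $e=1_{[\lambda,\infty)}(x)$ and $f=1_{(-\infty,-\lambda]}(x)$ are both infinite, then $h(x)\le2\|x\|/\lambda+4$.*

*Proof.* By (F3), write $e=\sum_{k\geq1} e_k$ and $f=\sum_{k\geq1} f_k$ with infinite projections commuting with $x$. Put $p_k=e_k+f_k$, and add $1-e-f$ to $p_1$. Let $L=\lceil\|x\|/\lambda\rceil$ and $z_1=0$.

Suppose $z_k\le p_k$ has been chosen with $p_k-z_k$ infinite, and put $b=x_{p_k-z_k}$. Split each of $e_{k+1}$ and $f_{k+1}$ into three infinite projections commuting with $x$. Apply Lemma 2(b) to two of each. This gives $z_{k+1}\le p_{k+1}$ such that $x_{z_{k+1}}$ is equivalent to the direct sum of $L$ copies of $-b/L$, while $p_{k+1}-z_{k+1}$ is infinite.

Lemma 1(b) and (c), applied to $D_k=p_k-z_k+z_{k+1}$, give $h(x)\le2(L+1)$. ∎

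## 4. Compact operators

Let $M$ be a $\sigma$-finite semifinite factor and $x\ne0$ self-adjoint. Write
$$\alpha(t)=\mu_t(x^+),\quad\beta(t)=\mu_t(x^-),\quad A=S_{x^+},\quad B=S_{x^-},\quad n_\pm=\tau(s(x^\pm)).$$
Comparing slopes at $0$ shows that $c(x)\ge1$.

The functions $A$ and $B$ are continuous and strictly increasing on $[0,n_+)$ and $[0,n_-)$ respectively. Let $P$ and $Q$ be their inverses. For $1\le c<\infty$, the inequality $c(x)\le c$ is equivalent to
$$A(\infty)=B(\infty)=:U,\qquad P\le cQ\ \text{ and }\ Q\le cP\ \text{ on }[0,U).\tag{2}$$

**Proposition 5.** *If $\|x^+\|_e=\|x^-\|_e=0$, then $h(x)\le288000\,c(x)$.*

The idea is to cut $x^+$ and $x^-$ where their accumulated traces both equal some level $u$. The resulting pieces need not have small $\phi$, and in type I an exact cut need not exist. We therefore cut slightly too late. We then return the surplus to the next piece as two scalar blocks, produced by Lemma 2. These blocks restore trace zero and also control $\phi$.

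*Proof.* Assume $c=c(x)<\infty$. By Lemma 1(a) we may assume $s(x)=1$. Put $\rho=\min(P,Q)$ and $\sigma=\max(P,Q)$, so that $\sigma\le c\rho$.

**Step 1: choosing the levels.** Call $u\in(0,U)$ *good* if, for all $v\in[u,U)$,
$$P(v)\le2P(u)\ \text{ or }\ Q(v)\le2Q(u)\quad\Longrightarrow\quad\sigma(v)\le2c\rho(u).$$

*Claim: for every $u\in(0,U)$ there is a good $u'\ge u$ with $\sigma(u')\le2\sigma(u)$.*

A point $u'$ with $P(u')=Q(u')$ is good, since the hypothesis then gives $\rho(v)\le2\rho(u')$. Suppose there is no such point $u'\ge u$ with $\sigma(u')\le2\sigma(u)$. We show that $u$ itself is good. By symmetry assume $P(u)<Q(u)$.

* If $P(v)\le2P(u)$, then $\sigma(v)\le cP(v)\le2c\rho(u)$.
* If $Q(v)\le2Q(u)$, then $P(v)<Q(v)$, since otherwise $P$ and $Q$ would agree somewhere in $[u,v]$. Hence $\sigma(v)\le2Q(u)\le2c\rho(u)$.

This proves the claim. We now choose a good first level $u_1$.

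*Type I.* If $\min(n_+,n_-)\le16$, then $x$ is a traceless matrix of size at most $32c$, and Lemma 1(c) finishes the proof. Otherwise apply the claim at the point where $\rho=16$. This gives a good $u_1$ with
$$\rho(u_1)\ge16,\qquad\sigma(u_1)\le32c.\tag{3}$$

*Type II.* The functions $\alpha$ and $\beta$ are right continuous. Applying the claim near $0$ gives a good $u_1$ with
$$\alpha(P(u_1))\ge\tfrac12\|x^+\|,\qquad\beta(Q(u_1))\ge\tfrac12\|x^-\|.\tag{4}$$

Given a good $u_k$, let $v$ be the least point with both $P(v)\ge2P(u_k)$ and $Q(v)\ge2Q(u_k)$. One of these is an equality, so $\sigma(v)\le2c\rho(u_k)$. The claim applied to $v$ gives a good $u_{k+1}$ with
$$P(u_{k+1})\ge2P(u_k),\qquad Q(u_{k+1})\ge2Q(u_k),\qquad\sigma(u_{k+1})\le4c\rho(u_k).\tag{5}$$
If there is no such $v$, the sequence ends at $u_k$. In that case goodness gives
$$\tau(1)=n_++n_-\le4c\rho(u_k).\tag{6}$$

**Step 2: making the cuts.** Let $[t]$ mean $\lfloor t\rfloor$ in type I and $t$ in type II. Put
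$$i_k=[P(u_k)],\qquad j_k=[Q(u_k)],\qquad r_k=[\rho(u_k)/8].$$
Then $r_k\ge\rho(u_k)/16$, and $r_k\ge2$ in type I. Let $(e_t)$ and $(f_t)$ be the chains (F2) for $x$ and $-x$. Define $G_0=0$ and
$$G_k=e_{i_k+r_k}+f_{j_k+r_k},\qquad w_k^+=A(i_k+r_k)-u_k,\qquad w_k^-=B(j_k+r_k)-u_k.$$
The projections $G_k$ increase and commute with $x$. They satisfy
$$\tau(xG_k)=w_k^+-w_k^-,\qquad\tau(G_k)\le\tfrac94\sigma(u_k).\tag{7}$$

The number $w_k^+>0$ is the integral of $\alpha$ over $[P(u_k),i_k+r_k]$. This interval has length between $r_k/2$ and $r_k$. The same holds for $w_k^-$. Hence
$$\tfrac12\alpha(i_k+r_k)\le\frac{w_k^+}{r_k}\le\alpha(i_k),\qquad\tfrac12\beta(j_k+r_k)\le\frac{w_k^-}{r_k}\le\beta(j_k).\tag{8}$$

We also have $i_k-2r_k\ge\frac{11}{16}P(u_k)>0$. For $k\ge2$, (5) shows that this exceeds $\frac98P(u_{k-1})\ge i_{k-1}+r_{k-1}$. The same applies to $j_k$. Consequently the four projections
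$$e_{i_k}-e_{i_k-r_k},\qquad e_{i_k-r_k}-e_{i_k-2r_k},\qquad f_{j_k}-f_{j_k-r_k},\qquad f_{j_k-r_k}-f_{j_k-2r_k}$$
lie under $G_k-G_{k-1}$. Each has trace $r_k$ and commutes with $x$. On the first two $x\ge\alpha(i_k)>0$, and on the last two $x\le-\beta(j_k)<0$.

Apply Lemma 2(a) to the first and third, and then to the second and fourth. By (8), we obtain a projection $z_k=z_k'+z_k''\le G_k-G_{k-1}$ with $\tau(z_k')=\tau(z_k'')=r_k$ and
$$x_{z_k}=\frac{w_k^+}{r_k}\,z_k'-\frac{w_k^-}{r_k}\,z_k''.\tag{9}$$

Put $z_0=0$. If $u_k$ is the last level, put $G_{k+1}=1$ and $z_{k+1}=0$; in this case $\tau(x)=0$ by (2) and (6). For every index we now have $\tau(xz_k)=\tau(xG_k)$. Define
$$D_k=z_k+(G_{k+1}-G_k-z_{k+1}),\qquad k\ge0.$$
These projections are orthogonal and have sum $1$, because $G_k\uparrow1$. Each satisfies $\tau(xD_k)=0$. Since $D_k\le G_{k+1}-G_{k-1}$, where $G_{-1}=0$, we have $D_kxD_l=0$ for $|k-l|\ge2$.

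**Step 3: estimating the pieces.** Let $k\ge1$ and $w_k=\max(w_k^+,w_k^-)$. The operator $x_{D_k}$ is the direct sum of (9) and a compression of $x(1-G_k)$. By (F2) and (8),
$$\|x_{D_k}\|\le2w_k/r_k.$$
Its positive and negative parts have equal traces, so (9) gives
$$\tau((x_{D_k})^+)\ge w_k.$$
Finally, (5), (6) and (7) give
$$\tau(D_k)\le\tau(G_{k+1})\le9c\rho(u_k)\le144\,c\,r_k.$$
Therefore $\phi(x_{D_k})\le288c$, and Lemma 3 gives $h(x_{D_k})\le144000c$.

It remains to treat $D_0=G_1-z_1$. In type I, its rank is at most $72c$ by (3) and (7), so $h(x_{D_0})\le72c$.

In type II, $D_0\ge e_{3P(u_1)/4}$. Concavity of $A$ then gives $\tau((x_{D_0})^+)\ge\frac34u_1$. By (4), $\|x\|\le2u_1/\rho(u_1)$, and by (7), $\tau(D_0)\le\frac94c\rho(u_1)$. So $\phi(x_{D_0})\le6c$ and $h(x_{D_0})\le3000c$.

Lemma 1(b) completes the proof. ∎

## 5. Proof of Theorem C

### The lower bound in (a)

Suppose $q_1+\dots+q_n=1$ and $q_jxq_j=0$ for all $j$.

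Let $M$ be semifinite and $t\in\Gamma$ finite. Take a projection $e\le s(x^+)$ with $\tau(e)\le t$. Let $g_j\le q_j$ be the range projection of $q_je$, and put $g=\sum g_j$. Then $g\ge e$, $\tau(g-e)\le(n-1)t$ and $\tau(xg)=0$. Hence
$$\tau(x^+e)=-\tau(x(g-e))\le\tau(x^-(g-e))\le S_{x^-}((n-1)t).$$
By (F1) and symmetry, $c(x)\le n-1$.

In type III, put $u=\sum_j\exp(2\pi ij/n)\,q_j$. Then $x=-\sum_{l=1}^{n-1}u^lxu^{-l}$. So $\|x^\pm\|\le(n-1)\|x^\mp\|$, which again says $c(x)\le n-1$.

### The upper bound in (a)

Assume $x\neq0$ and $c=c(x)<\infty$. In type III, apply Lemma 4 with $\lambda=\frac12\min(\|x^+\|,\|x^-\|)$ to get $h(x)\le4c+4$.

Let $M$ be semifinite, and put $\xi=\|x^+\|_e$ and $\eta=\|x^-\|_e$. Comparing the slopes of $A$ and $B$ at infinity gives $\xi\le c\eta$ and $\eta\le c\xi$. If both vanish, Proposition 5 applies. So suppose both are positive.

The spectral projections
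$$e=1_{(2\xi,\infty)}(x),\qquad f=1_{(-\infty,-2\eta)}(x)$$
have finite trace, while
$$E=1_{[3\xi/4,\,2\xi]}(x),\qquad F=1_{[-2\eta,\,-3\eta/4]}(x)$$
are infinite. For a sufficiently large number $W$, there are positive integers $k,l$ and numbers $\gamma\in[\xi/2,3\xi/4]$, $\gamma'\in[\eta/2,3\eta/4]$ with
$$\tau(x^+e)+k\gamma=W=\tau(x^-f)+l\gamma'.$$

Use (F3) to split $E=E_1+E_2$ and $F=F_1+F_2$. Apply Lemma 2(a) to subprojections of $E_1,F_1$ of trace $k$, and to subprojections of $E_2,F_2$ of trace $l$. We obtain $z'\le E_1+F_1$ and $z''\le E_2+F_2$, of traces $k$ and $l$, such that $g=e+f+z'+z''$ satisfies
$$x_g=xe+xf+\gamma z'-\gamma'z''.$$

Let $P_g,Q_g$ be the inverse functions of Section 4 for $x_g$. Both have domain $[0,W)$. We have $P_g=P$ on $[0,\tau(x^+e)]$. Beyond that interval, $P_g$ has slope $1/\gamma\in[1/\xi,2/\xi]$, while $P$ has slope in $[1/(2\xi),1/\xi]$. Hence $P\le P_g\le4P$, and likewise $Q\le Q_g\le4Q$. By (2), $c(x_g)\le4c$. Proposition 5 gives $h(x_g)\le1152000c$.

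Put $\lambda=\frac12\min(\xi,\eta)$. Then $\|x_{1-g}\|\le2\max(\xi,\eta)\le4c\lambda$. The difference $x-x_{1-g}$ has finite support, so the positive and negative parts of $x_{1-g}$ still have essential norms $\xi$ and $\eta$. Lemma 4 therefore gives $h(x_{1-g})\le8c+4$. By Lemma 1(a), $h(x)\le K(1+c)$. This proves (a).

### Algebras with center

**Lemma 6.** *Let $M=\int^\oplus M_\omega$ have separable predual. Then $h(x)\le n$ if and only if $h(x_\omega)\le n$ almost everywhere. The same holds for $N(a)$.*

*Proof.* The forward implications follow by decomposing the projections.

For the converses, partition the base and discard a null set. We may then assume that the fiber Hilbert space is constant, that $x_\omega$ and $a_\omega$ are Borel fields, and that countably many Borel fields $b_k(\omega)$ generate the commutants $M_\omega'$.

The projections on a separable Hilbert space form a Polish space in the strong topology. Consider the tuples $(\omega,q_1,\dots,q_n)$ in which the projections $q_j$ commute with every $b_k(\omega)$ and satisfy the required equations. These are $\sum q_j=1$ and $q_jx_\omega q_j=0$ in the first case, and $\sum q_j=a_\omega$ in the second. The tuples form a Borel set with almost all sections nonempty. The Jankov–von Neumann selection theorem gives measurable fields $q_j(\omega)$, whose integrals are the required projections. ∎

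*Proof of (b).* Suppose $\sum_{j=1}^nq_j=1$ and $q_jxq_j=0$. Then $q_jx^+q_j=q_jx^-q_j$. By polar decomposition,
$$(x^-)^{1/2}q_j=v_j(x^+)^{1/2}q_j$$
for a partial isometry $v_j\in M$ whose initial projection is the range projection of $(x^+)^{1/2}q_j$. Put $y_j=v_j\big((x^+)^{1/2}q_j(x^+)^{1/2}\big)^{1/2}$. Then
$$y_j^*y_j=(x^+)^{1/2}q_j(x^+)^{1/2},\qquad y_jy_j^*=(x^-)^{1/2}q_j(x^-)^{1/2}.$$
Summing over $j$ shows $d(x)\le h(x)$.

Conversely, let $y_1,\dots,y_d$ be as in the definition of $d(x)$. In a $\sigma$-finite factor,
$$S_{x^+}(t)\le\sum_iS_{y_i^*y_i}(t)=\sum_iS_{y_iy_i^*}(t)\le S_{x^-}(dt).$$
In type III this is immediate. In the semifinite case it follows from (F1), using $\sum_i\tau(y_iy_i^*e_i)\le\tau(x^-\bigvee_ie_i)$ for the last step. By symmetry $c(x)\le d$, so $h(x)\le K(1+d)$.

Lemma 6 extends this bound to algebras with separable predual.

In general, replace $M$ by the von Neumann algebra generated by $1$ and the $y_i$. Its cyclic subspaces are separable, so it is a direct sum of algebras with separable predual. The bound holds in each summand, and hence in their direct sum. ∎

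## 6. Proofs of Theorems B and A

For a projection $e\in\widetilde M$ orthogonal to $1_M$, put
$$x(a,e)=a-s(a)-e.$$
We regard it as an element of the corner of $\widetilde M$ with unit $s(a)+e$. The next lemma is a form of the Gram matrix argument in [KNZ1] and [CW].

**Lemma 7.** $N(a)=\min_e h(x(a,e))$.

*Proof.* Suppose $\sum_{j=1}^n q_j=s(a)+e$ and $q_jx(a,e)q_j=0$. Then $q_jaq_j=q_j$. So the operators $a^{1/2}q_ja^{1/2}$ are projections in $M$, and their sum is $a$.

Conversely, let $a=\sum_{j=1}^np_j$. Put
$$w=\sum_{j=1}^n p_j\otimes e_{0j},\qquad q_j=p_j\otimes e_{jj},\qquad q=\sum_{j=1}^n q_j.$$
Then $ww^*=a$ and $q_j(w^*w-q)q_j=0$. Let $w=v|w|$ be the polar decomposition, and put $e=q-v^*v$. The partial isometry $v+e$ maps $q$ onto $s(a)+e$ and carries $w^*w-q$ to $x(a,e)$. Thus $h(x(a,e))\le n$. ∎

*Proof of Theorem B.* The positive and negative parts of $x(a,e)$ are $a_+$ and $a_-+e$.

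In a $\sigma$-finite factor, $m=\tau(e)$ ranges over $\Gamma$. Since $\|a_-\|\le1$, we have $S_{a_-+e}=B_m$. So Lemma 7 and Theorem C(a) prove (a) for factors. Lemma 6 extends it to algebras with separable predual.

Part (b) follows from Lemma 7 and Theorem C(b), since the $y_i$ automatically lie in the corner with unit $s(a)+e$. ∎

Theorem A is the type I case of the following statement, which also covers type II factors.

**Corollary 8.** *In a $\sigma$-finite semifinite factor, $a\geq0$ is a finite sum of projections if and only if either $\|a\|_e>1$, or there are a finite $m\in\Gamma$ and an integer $C\ge1$ such that*
$$S_{a_+}(k)\le m+S_{a_-}(Ck),\qquad m+S_{a_-}(k)\le S_{a_+}(Ck)\qquad(k=1,2,\dots).\tag{10}$$

*Proof.* Put $A=S_{a_+}$. Since $B_\infty(t)=t$, we have $\Delta(A,B_\infty)<\infty$ exactly when $\|a_+\|_e>0$, that is, when $\|a\|_e>1$.

For finite $m$ we have
$$B_m(t)\le m+S_{a_-}(t)=B_m(m+t).$$
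So $\Delta(A,B_m)\le c$ implies (10) for any positive integer $C\ge c(m+1)$. Conversely, (10) gives $A(k)\le B_m((m+C)k)$ and $B_m(k)\le A(Ck)$ for all integers $k\ge1$.

It remains to pass from integers to all $t$. Let $F\neq0$ and $G$ be nondecreasing concave Lipschitz functions vanishing at $0$, with $F(k)\le G(C'k)$ for all integers $k\geq 1$. For $t\ge1$ we get $F(t)\le G(2C't)$. For $t\le1$, put $L=\operatorname{Lip}(F)/F(1)$. Then
$$F(t)\le F(1)\min(1,Lt)\le G(C')\min(1,Lt)\le G(C'Lt).$$
Hence (10) is equivalent to $\Delta(A,B_m)<\infty$. Now apply Theorem B(a). ∎

In $B(H)$, if $\|a\|_e\le1$ then $a_+$ is compact. The second inequality in (10), divided by $k$, then forces $a_-$ to be compact. So (10) becomes (1), and Theorem A is proved.

## 7. The criterion in terms of traces

Let $H$ be separable and infinite-dimensional. A *trace* on an ideal $\mathcal J\subset B(H)$ is a linear functional vanishing on the commutator space $[\mathcal J,B(H)]$. No positivity or continuity is assumed.

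**Corollary 9.** *Let $a\ge0$ with $\|a\|_e\le1$ and $a_-\ne0$. Then $a$ is a finite sum of projections if and only if $a_+$ and $a_-$ generate the same ideal $\mathcal J$ and there is a finite rank projection $e$ such that*
$$\varphi(a_+)-\varphi(a_-)=\varphi(e)\quad\text{for every trace }\varphi\text{ on }\mathcal J.$$

We use the theorem of Dykema, Figiel, Weiss and Wodzicki [DFWW] in the following form; see also [Kal]. Let $x$ be a normal element of a proper ideal $\mathcal J$, with eigenvalues $\lambda_n$ in order of decreasing modulus. Then $x\in[\mathcal J,B(H)]$ if and only if there is $y\in\mathcal J$ whose singular values $s_n(y)$ satisfy
$$|\lambda_1+\dots+\lambda_n|\le n\,s_n(y)\quad\text{for all }n.$$

*Proof.* Either condition implies that $a_+$ and $a_-$ are compact and nonzero. Fix an integer $m\geq0$. Let $x$ be compact and self-adjoint, with $x^+$ and $x^-$ having the same nonzero eigenvalues as $a_+$ and $a_-\oplus1_m$. In this proof, $(\alpha_n)$ and $(\beta_n)$ denote the singular values of $x^+$ and $x^-$, and $A=S_{x^+}$, $B=S_{x^-}$.

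Every nonzero ideal contains the finite rank operators. So the stated condition, with $\operatorname{rank}e=m$, says that $x^\pm$ generate the same ideal $\mathcal J$ and that $x\in[\mathcal J,B(H)]$. The sum $\lambda_1+\dots+\lambda_n$ differs from $A(n)-B(n)$ by at most $n|\lambda_n|$. Hence the commutator condition is equivalent to
$$|A(n)-B(n)|\le n\,s_n(y)\quad\text{for some }y\in\mathcal J\text{ and all }n.\tag{11}$$
It suffices to show that equality of the ideals together with (11) is equivalent to $c(x)<\infty$.

Suppose $c(x)\le c$ with $c$ an integer. Then
$$cn\beta_{2cn}\le B(2cn)-B(cn)\le A(2c^2n)-A(n)\le2c^2n\alpha_n.$$
With the symmetric inequality, this shows that the ideals agree. Also $A(n)-B(n)\le B(cn)-B(n)\le cn\beta_n$, and symmetrically. This gives (11).

Conversely, equality of the ideals and (11) give an integer $C\ge2$ such that, for all $n$,
$$\beta_{Cn}\le C\alpha_n,\qquad A(Cn)-B(Cn)\le C^2n\beta_n.$$
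Fix $k\geq1$, and put $k_i=C^ik$ and $b_i=k_i\beta_{k_i}$. For $i\ge2$,
$$A(k_{i-1})-A(k_{i-2})\ge\frac{b_i}{2C^2},\qquad B(k_i)-B(k_{i-1})\ge\frac{b_i}2,\qquad A(k_{i+1})-B(k_{i+1})\le C^2b_i.$$
Let $L=2C^4+2$, and choose $i\in\{2,\dots,L-1\}$ with $b_i$ minimal. Then
$$\begin{aligned}B(k_L)-A(k)&=[B(k_L)-B(k_{i+1})]+[B(k_{i+1})-A(k_{i+1})]+[A(k_{i+1})-A(k)]\\&\ge\frac1{2C^2}\sum_{l=2}^Lb_l-C^2b_i\ \ge0.\end{aligned}$$
So $A(k)\le B(C^Lk)$ for every $k$. By symmetry and (F1), $c(x)<\infty$. ∎

## 8. Proof of Theorem D

Suppose $a=\sum\lambda_jp_j$ with all $\lambda_j>0$. Condition 2 is clear. Since $\bigvee p_j=1$, we have $\sum T(p_j)\ge1$. So $T(a)\ge\min\lambda_j$, which is condition 1.

For the converse we first record a bound in a finite factor. Let $b\ge0$ satisfy $s(b)=1$ and $\tau(b)\ge2\tau(1)$, and suppose $m=\tau(b)-\tau(1)\in\Gamma$. Choose $e$ with $\tau(e)=m$. Then $x(b,e)$ is traceless, has norm at most $\|b\|$, and lies in a corner of trace $\tau(b)$. Its negative part has trace at least $m\ge\tau(b)/2$. Lemmas 3 and 7 give
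$$N(b)\le1000\|b\|.\tag{12}$$

Now assume conditions 1 and 2, with $T(a)\ge\delta>0$. On the type II summand, (12) and Lemma 6 show that $2a/\delta$ is a finite sum of projections.

On the type I summand, let $n(\omega)$ be the matrix size. Write
$$\operatorname{Tr}a_\omega=\sum_jk_j(\omega)\lambda_j$$
with nonnegative integers $k_j(\omega)$. These can be chosen measurably, since the trace takes only countably many values. After splitting the base into $J$ sets and relabeling on each, we may assume that $k_1$ is the largest. Then $k_1\ge\delta n/\Lambda$, where $\Lambda=\sum\lambda_j$.

Choose a positive integer $L$ with $\lambda_1'=\lambda_1-\frac1L\sum_{j>1}\lambda_j>0$. Then
$$\operatorname{Tr}a_\omega=k_1\lambda_1'+\sum_{j>1}(Lk_j+k_1)\frac{\lambda_j}L.$$
Every integer coefficient here is at least $\delta n/\Lambda$. Divide the constants $\lambda_1'$ and $\lambda_j/L$ by an integer at least $2\Lambda/\delta$. This gives constants $\nu_j>0$ and measurable integers $l_j(\omega)\ge2n(\omega)$ with
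$$\operatorname{Tr}a_\omega=\sum_j\nu_jl_j(\omega).$$

Put $b_j(\omega)=l_j(\omega)\,a_\omega/\operatorname{Tr}a_\omega$. Then $a=\sum\nu_jb_j$ and $\|b_j\|\le\|a\|/\nu_j$. Each $b_j(\omega)$ has integer trace at least $2n(\omega)$. By (12) and Lemma 6, each $b_j$ is a finite sum of projections. ∎
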